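\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\h}{\mathfrak h}
\newcommand{\Hk}{\mathcal H}
\newcommand{\SB}{\mathcal S}
\newcommand{\D}{\mathcal D}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\RR}{\mathcal R}
\newcommand{\OO}{\mathcal O}
\newcommand{\af}{\mathbf a}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sgn}{sgn}

\title[Towers of Hecke categories]{Towers of Hecke categories of arbitrary Coxeter type\\ and applications}
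\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $W$ be a Coxeter group and let $W_f$ be the subgroup generated by the reflections whose roots lie in a given hyperplane. Such subgroups need not be parabolic; they include the floors of the tower of type $\tilde A$ and all edge contractions. We construct a fully faithful monoidal functor from the homotopy category of Soergel bimodules of $W_f$ to that of $W$, and we decompose the latter into copies of the former. As a first application, the Kazhdan-Lusztig basis of $W_f$ expands in that of $W$ with alternating signs. As a second, Lusztig's $\af$-function of $W_f$ is recovered from that of $W$, and all cell quotients form towers of faithful functors.
\end{abstract}

\maketitle

\section{Introduction}

Consider a Coxeter system $(W,S)$. Kazhdan-Lusztig theory restricts perfectly to a standard parabolic subgroup of $W$: the Hecke algebra is free over the smaller one, the Kazhdan-Lusztig bases match, the Soergel bimodules of the subgroup form a full monoidal subcategory, and the two $\af$-functions agree.

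Towers of affine groups are not made of parabolic inclusions. In \cite{AH15} Al Harbat studies the tower of affine braid groups
$$
B(\tilde A_1)\longrightarrow\dotsb\longrightarrow B(\tilde A_{n-1})\stackrel{R_n}{\longrightarrow}B(\tilde A_n)\longrightarrow\dotsb,
\qquad R_n(a_n)=\sigma_na_{n+1}\sigma_n^{-1},
$$
and proves, by means of a normal form for fully commutative elements, that the resulting tower of Temperley-Lieb algebras is faithful. Injectivity results for towers of classical affine Hecke algebras are in \cite{AH18,AH25}, and Li \cite{Li} embeds the generic Hecke algebra of any edge contraction of a Coxeter graph. These arrows do not commute with the bar involution and do not preserve the Kazhdan-Lusztig basis, so it is not clear that any of Kazhdan-Lusztig theory passes through them.

We show that it does, in every Coxeter type and for a much larger class of subgroups. Take any point $f$ of a reflection representation of $W$ and let $W_f$ be generated by the reflections fixing $f$. If $f$ is in the Tits cone then $W_f$ is parabolic. Other points give the tower above, the edge contractions, the affine Weyl groups of Levi subgroups, and many more subgroups in indefinite type.

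The first half of this work builds the embeddings. The point $f$ determines a morphism of Hecke algebras $R_f:\Hk_f\to\Hk$, and $\Hk$ is a free $\Hk_f$-module over any ring and for any invertible parameters (Theorem~\ref{free}). Our main result, Theorem~\ref{main}, lifts $R_f$ to a \emph{fully faithful monoidal functor}
$$
\RR_f:\D_f\longrightarrow\D
$$
between the homotopy categories of Soergel bimodules. It also gives a semiorthogonal decomposition of $\D$ into copies of $\D_f$, one for each coset of $W_f$.

The second half contains two applications. The first is positivity: $\RR_f$ is exact for the perverse t-structures, so that
$$
R_f(C^f_u)=\sum_{y\in W}m_{y,u}(-v)\,C_y,\qquad m_{y,u}\in\mathbb N[\xi,\xi^{-1}],
$$
where $C^f_u$ and $C_y$ are the two Kazhdan-Lusztig bases (Theorem~\ref{exact}). The second concerns cells. We prove in Theorem~\ref{afunction} that
$$
\af_f(u)=\min\{\af(y)\mid m_{y,u}\neq0\},
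$$
which extends Lusztig's property P12 from parabolic subgroups to all the $W_f$. Moreover $\RR_f$ induces a faithful functor on every cell quotient (Theorem~\ref{quotients}). The Temperley-Lieb algebra of \cite{AH15} is one such quotient. Faithfulness of functors is the form of Al Harbat's theorem that holds in general: the corresponding morphism of algebras may have a kernel (Remark~\ref{kernel}).

Several ingredients come from earlier work. The braids of Section~\ref{lift} are instances of Dyer's lifts attached to biclosed sets of roots, also called Mikado braids, see \cite{DG,Go}. Gobet \cite{Go} proved that the Rouquier complex of a quotient of two reduced positive braids is linear, a result extended by our Proposition~\ref{linear}. Foldings are the distinguished subexpressions of Deodhar \cite{De85} and the alcove walks of \cite{Ram}, adapted to $f$. The idea of sending a generating bimodule to a conjugate by Rouquier complexes is used in affine type $A$ by Elias \cite{El} and by Mackaay, Miemietz and Vaz \cite{MMV1,MMV2}. The functor of \cite{MMV2}, defined by generators and relations for Levi subalgebras in extended affine type $A$, is the closest precedent known to us. We check no relation between morphisms; the functor and its full faithfulness both come from one vanishing statement.

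Here is the content of each section.

In Section 2, we lift $W_f$ to the braid group of $W$.

In Section 3, we prove that foldings move $f$ in one direction only (Lemma~\ref{folding}), and we obtain the tower of Hecke algebras.

In Section 4, we construct $\RR_f$ and prove Theorem~\ref{main}.

In Section 5, we move $f$ across walls to control perverse degrees, and we deduce positivity.

In Section 6, we compare the $\af$-functions and pass to cell quotients.

\section{A lift of full reflection subgroups to braids}\label{lift}

Let $(W,S)$ be a Coxeter system with $S$ finite, length function $l$ and Coxeter matrix $(m_{st})$. We fix a finite dimensional real representation $\h$ of $W$ and elements $\alpha_s\in\h^*$, $\alpha_s^\vee\in\h$ such that $s(p)=p-\alpha_s(p)\alpha_s^\vee$ and:
\begin{itemize}
\item[(H1)] $\alpha_s(\alpha_t^\vee)=\alpha_t(\alpha_s^\vee)$ is $-2\cos(\pi/m_{st})$ if $m_{st}<\infty$, and is at most $-2$ otherwise;
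\item[(H2)] there are $\rho\in\h^*$ and $\rho^\vee\in\h$ with $\rho(\alpha_s^\vee)>0$ and $\alpha_s(\rho^\vee)>0$ for all $s\in S$;
\item[(H3)] $\h$ is reflection faithful: it is faithful, and only reflections have a fixed space of codimension one.
\end{itemize}
Such an $\h$ always exists, with linearly independent $\alpha_s$ if we wish \cite[\S2]{So}. Let $\Phi=\Phi^+\sqcup-\Phi^+$ be the set of roots $w\alpha_s$. A root $\alpha$ has a sign $\sgn(\alpha)$, a coroot $\alpha^\vee$ and a reflection $s_\alpha$. Both $\alpha(\rho^\vee)$ and $\rho(\alpha^\vee)$ have the sign of $\alpha$, and $w\alpha_s>0$ if and only if $l(ws)>l(w)$.

\begin{definition}
For $f\in\h$ we put $\Phi_f=\{\alpha\in\Phi\mid\alpha(f)=0\}$ and $\Phi_f^+=\Phi_f\cap\Phi^+$. The subgroup $W_f$ generated by the $s_\alpha$, $\alpha\in\Phi_f$, is called a {\rm full reflection subgroup}.
\end{definition}

Since $\Phi$ is countable, the intersection of $\Phi$ with any subspace of $\h^*$ is some $\Phi_f$. The reflections of $W$ lying in $W_f$ fix $f$, so they are exactly the $s_\alpha$ with $\alpha\in\Phi_f$. We recall the structure of reflection subgroups.

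\begin{proposition}\label{dyer}{\rm\cite{De89,Dy}}
There is a smallest subset $\Pi_f$ of $\Phi_f^+$ whose nonnegative span contains $\Phi_f^+$. Put $S_f=\{s_\alpha\mid\alpha\in\Pi_f\}$.
\begin{enumerate}
\item $(W_f,S_f)$ is a Coxeter system with root system $\Phi_f$, and $\Pi_f$ satisfies {\rm(H1)}. We write $l_f$ for its length function.
\item For $\alpha\in\Pi_f$, the reflection $s_\alpha$ permutes $\Phi_f^+\setminus\{\alpha\}$. For $u\in W_f$ we have $l_f(s_\alpha u)>l_f(u)$ if and only if $u^{-1}\alpha>0$.
\item Every element of $W$ is uniquely a product $ux$ with $u\in W_f$ and $x$ in
$$X_f=\{x\in W\mid x^{-1}\Phi_f^+\subseteq\Phi^+\}.$$
\end{enumerate}
\end{proposition}

Thus $\h$ satisfies (H1)--(H3) for $W_f$ as well, and our constructions can be iterated to form towers. We allow $S_f$ to be infinite. Results quoted for Coxeter groups of finite rank are then applied to the finitely generated standard parabolic subgroups of $W_f$.

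Let $B(W)$ be the braid group of $W$, with generators $\sigma_s$. For a root $\alpha$ we set
$$
\eps_f(\alpha)=\begin{cases}\text{the sign of }\alpha(f)&\text{if }\alpha(f)\neq0,\\ \sgn(\alpha)&\text{if }\alpha(f)=0.\end{cases}
$$
This is the sign of $\alpha(f+\eta\rho^\vee)$ for small $\eta>0$. The \emph{roots of a word} $(s_1,\dots,s_k)$, reduced or not, are the $\beta_j=s_1\cdots s_{j-1}\alpha_{s_j}$. For a reduced word of $w$ they are the positive roots made negative by $w^{-1}$, each occurring once.

\begin{lemma}\label{word}
The braid $b^f_w=\sigma_{s_1}^{\eps_f(\beta_1)}\cdots\sigma_{s_k}^{\eps_f(\beta_k)}$ depends only on $f$ and on $w=s_1\cdots s_k$.
\end{lemma}

\begin{proof}
Two words for $w$ are connected by braid moves and by insertions or deletions of $ss$. A move does not change the roots at the other positions. The two roots of a factor $ss$ are opposite, so the corresponding letters cancel.

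Consider a braid move replacing $(r_1,\dots,r_m)=(s,t,s,\dots)$ by $(r'_1,\dots,r'_m)=(t,s,t,\dots)$. The $m$ roots involved lie in a strictly convex cone of a plane. They are listed in angular order, and the move reverses this order. On them $\eps_f$ is the sign of a linear form, so it changes at most once along the list. After exchanging $s$ and $t$ if necessary, we have to show that
$$
\sigma_{r_1}\cdots\sigma_{r_i}\,\sigma_{r_{i+1}}^{-1}\cdots\sigma_{r_m}^{-1}
=\sigma_{r'_1}^{-1}\cdots\sigma_{r'_{m-i}}^{-1}\,\sigma_{r'_{m-i+1}}\cdots\sigma_{r'_m}.
$$
Once the inverses are moved across, both sides become alternating products of $m$ generators, hence they are equal.
\end{proof}

We write $b_w$ when $f$ is understood. Let $\Omega_f$ be the group of those $\omega\in W$ such that $\omega\Phi_f=\Phi_f$ and $\eps_f\circ\omega=\eps_f$. It preserves $\Phi_f^+$, so it permutes $S_f$ by conjugation, and it acts freely on $X_f$ by left multiplication.

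\begin{proposition}\label{braids}
\begin{enumerate}
\item If $t=s_\alpha$ with $\alpha\in\Pi_f$ and $\alpha=y\alpha_s$, then $b_t=b_y\sigma_sb_y^{-1}$.
\item If $u=t_1\cdots t_k$ is reduced in $(W_f,S_f)$ and $x\in X_f$, then $b_{ux}=b_{t_1}\cdots b_{t_k}b_x$.
\item If $\omega\in\Omega_f$, $w\in W$ and $t\in S_f$, then $b_{\omega w}=b_\omega b_w$ and $b_\omega b_tb_\omega^{-1}=b_{\omega t\omega^{-1}}$.
\item If $y\in X_f$ and $w\in W$, then $(b^f_y)^{-1}b^f_w=b^{p}_{y^{-1}w}$ with $p=y^{-1}f$.
\end{enumerate}
In particular $\sigma_t\mapsto b_t$, $\omega\mapsto b_\omega$ is a morphism $R_f:B(W_f)\rtimes\Omega_f\to B(W)$.
\end{proposition}

\begin{proof}
When a word for $z$ is put in front of another word, the roots of the latter are multiplied by $z$. Let $t=s_\alpha$ with $\alpha\in\Pi_f$. Since $tf=f$, Proposition~\ref{dyer}(2) gives $\eps_f(t\beta)=\eps_f(\beta)$ for all roots $\beta\neq\pm\alpha$. If $w^{-1}\alpha>0$, neither $\alpha$ nor $-\alpha$ is a root of a reduced word of $w$, hence
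\begin{equation}\label{step}
b_{tw}=b_tb_w\qquad\text{whenever }w^{-1}\alpha>0.
\end{equation}
In (1) we have $y^{-1}\alpha>0$, $ty=ys$ and $\eps_f(\alpha)=1$, so $b_tb_y=b_{ys}=b_y\sigma_s$. In (2), let $\alpha\in\Pi_f$ be the root of $t_1$. Then $(t_2\cdots t_k)^{-1}\alpha$ is in $\Phi_f^+$ and $x^{-1}$ keeps it positive, so (\ref{step}) and induction apply. The first formula of (3) follows from $\eps_f\circ\omega=\eps_f$. With (2) it gives $b_\omega b_t=b_{\omega t}=b_{\omega t\omega^{-1}}b_\omega$. In (4), the condition $y\in X_f$ gives $\eps_f\circ y=\eps_p$, hence $b^f_w=b^f_yb^p_{y^{-1}w}$.

Finally, (2) with $x=1$ shows that the $b_t$ satisfy the braid relations of $W_f$.
\end{proof}

\begin{example}\label{contraction}
Assume that the simple roots are linearly independent. Let $s,t$ be joined in the Coxeter graph, so that $s\alpha_t=\alpha_t+c\alpha_s$ with $c>0$. Choose $f$ with $\alpha_s(f)=1$, $\alpha_t(f)=-c$ and $\alpha_r(f)=0$ for $r\neq s,t$. Then $\Pi_f$ consists of $s\alpha_t$ and the $\alpha_r$, $r\neq s,t$. Thus $W_f$ is the contraction of the edge $\{s,t\}$, and $b_{sts}=\sigma_s\sigma_t\sigma_s^{-1}$.

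For the edge $\{\sigma_n,a_{n+1}\}$ of $\tilde A_n$ we get the arrow $R_n$ of \cite{AH15}. In this case $\sigma_n\cdots\sigma_1a_{n+1}$ belongs to $\Omega_f$ and its lift is the braid $c_n$, which acts by a Dynkin automorphism in \cite[Lemma 3.2]{AH15}.
\end{example}

\section{The tower of Hecke algebras}

Let $K$ be a commutative ring and let $q_s$, $s\in S$, be invertible elements of $K$, equal for conjugate generators. The Hecke algebra $\Hk$ is the quotient of $K[B(W)]$ in which the image $T_s$ of $\sigma_s$ satisfies $T_s^2=(q_s-1)T_s+q_s$. It has the basis $(T_w)_{w\in W}$, and the canonical trace $\tau$ takes the coefficient of $T_1$. We define $\Hk_f$, $T^f_u$ and $\tau_f$ in the same way for $W_f$, with $q_t=q_s$ when $t$ is conjugate to $s$ in $W$. By Proposition~\ref{braids}(1), $R_f$ induces a morphism of algebras $\Hk_f\rtimes\Omega_f\to\Hk$.

For $e=\pm1$, the product $T_xT_s^{e}$ equals $T_{xs}$ if $\sgn(x\alpha_s)=e$, and is a combination of $T_{xs}$ and $T_x$ otherwise. This suggests the next definition.

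\begin{definition}
Let $(s_1,\dots,s_k)$ be a word with roots $\beta_j$. A {\rm folding} of this word is a sequence $1=x_0,x_1,\dots,x_k$ in $W$ such that, for each $j$, either $x_j=x_{j-1}s_j$, or
$$
x_j=x_{j-1}\quad\text{and}\quad\sgn(x_{j-1}\alpha_{s_j})=-\eps_f(\beta_j).
$$
In the second case $j$ is called a {\rm fold}. We call $x_k$ the {\rm end} of the folding.
\end{definition}

\begin{lemma}\label{folding}
Let $x$ be the end of a folding of a word for $w$. If there is no fold then $x=w$. Otherwise $\rho(xw^{-1}f)>\rho(f)$.
\end{lemma}

\begin{proof}
Put $g_j=x_j(s_1\cdots s_j)^{-1}$, so that $g_0=1$ and $g_k=xw^{-1}$. If $j$ is not a fold then $g_j=g_{j-1}$. If $j$ is a fold, put $\gamma=x_{j-1}\alpha_{s_j}=g_{j-1}\beta_j$. Then $g_j=s_\gamma g_{j-1}$ and $\gamma(g_{j-1}f)=\beta_j(f)$, hence
$$
\rho(g_jf)-\rho(g_{j-1}f)=-\beta_j(f)\,\rho(\gamma^\vee).
$$
This number is positive if $\beta_j(f)\ne0$, by the sign condition on folds, and it is zero otherwise. At the first fold we have $\gamma=\beta_j$, so $\eps_f(\beta_j)\neq\sgn(\beta_j)$, which forces $\beta_j(f)\neq0$.
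\end{proof}

\begin{theorem}\label{free}
The morphism $R_f:\Hk_f\rtimes\Omega_f\to\Hk$ is injective and $\Hk$ is free, on either side, over its image. In particular $\Hk$ is free over $\Hk_f$. Moreover $\tau\circ R_f=\tau_f$ on $\Hk_f$.
\end{theorem}

\begin{proof}
Let $\theta_w$ be the image of $b_w$ in $\Hk$. Using a reduced word we see that $\theta_w$ is a unit multiple of $T_w$ plus shorter terms, so the $\theta_w$ form a basis of $\Hk$. Let $Y$ be a set of representatives of the orbits of $\Omega_f$ in $X_f$. Each $w$ is uniquely $u\omega x$ with $u\in W_f$, $\omega\in\Omega_f$ and $x\in Y$, and Proposition~\ref{braids} gives
$$
\theta_{u\omega x}=R_f(T^f_u\omega)\,\theta_x.
$$
Hence $R_f$ is injective and $(\theta_x)_{x\in Y}$ is a basis of the left module $\Hk$. The $\theta_w^{-1}$ and the $(T^f_u\omega)^{-1}$ are also $K$-bases of the two algebras, so $(\theta_x^{-1})_{x\in Y}$ is a basis of the right module.

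Let $u\in W_f$, $u\neq1$. The element $\theta_u$ is a combination of the $T_x$, with $x$ the end of a folding of a word for $u$. Since $u^{-1}f=f$, Lemma~\ref{folding} excludes $x=1$. Thus $\tau(\theta_u)=0$.
\end{proof}

\begin{remark}
Let $W$ be an irreducible affine Weyl group, and let $f$ be killed by the null root but by no element of $\Phi$. Then $W_f=1$ and $\Omega_f$ is the lattice of translations. Theorem~\ref{free} becomes Bernstein's theorem that $\Hk$ is free over the group algebra of this lattice.
\end{remark}

\section{The tower of Hecke categories}

From now on $K=\mathbb Z[v,v^{-1}]$ and $q_s=v^{-2}$. We put $H_w=v^{l(w)}T_w$ and we write $C_w=\sum_yh_{y,w}H_y$ for the Kazhdan-Lusztig basis, normalized by $C_s=H_s+v$.

Let $\OO$ be the ring of polynomial functions on $\h$, with $\h^*$ in degree $2$. The shift of a graded module is given by $M(1)^i=M^{i+1}$. We denote the tensor product over $\OO$ by juxtaposition, and we put $\Hom^\bullet(X,Y)=\bigoplus_k\Hom(X,Y(k))$. Let $\OO_w$ be the bimodule $\OO$ with right action twisted by $w$.

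The category $\SB$ of Soergel bimodules is generated by the $B_s=\OO\otimes_{\OO^s}\OO(1)$, $s\in S$, under tensor products, direct sums, shifts and direct summands. The \emph{Hecke category} is its bounded homotopy category $\D=K^b(\SB)$. For a family of objects, $\langle\cdots\rangle$ is the smallest triangulated subcategory containing all their shifts. We use the following facts.

\begin{itemize}
\item[(S1)] \cite{So} The indecomposable objects of $\SB$ are the $B_w(k)$, $w\in W$, $k\in\mathbb Z$. For a reduced word of $w$, the bimodule $B_{s_1}\cdots B_{s_k}$ is the sum of $B_w$ and of shifts of $B_y$ with $y<w$. The Grothendieck ring is $\Hk$, with $[B_s]=C_s$ and $[\OO(1)]=v$. Each $B_s$ is its own dual. For any word, $\Hom^\bullet(B_{s_1}\cdots B_{s_k},\OO)$ is a free $\OO$-module of graded rank $\tau(C_{s_1}\cdots C_{s_k})$.
\item[(S2)] \cite{Ro} The complexes $F_s=[B_s\to\OO(1)]$ and $F_s^{-1}=[\OO(-1)\to B_s]$, with $B_s$ in degree $0$, are inverse to each other and satisfy the braid relations in $\D$. Their cohomology is $\OO_s(-1)$ and $\OO_s(1)$ respectively, in degree $0$. So each braid has a complex, well defined up to isomorphism. We write $F_w$ for the complex of the reduced positive lift of $w$.
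\item[(S3)] \cite{LW} If $x\neq1$ then $\Hom^\bullet(F_x,\OO[i])=0$ for all $i$.
\end{itemize}

The same definitions for $(W_f,S_f)$, with the same ring $\OO$, give $\SB_f$, $\D_f$, $B^f_u$, $F^f_u$, $H^f_u$ and $C^f_u$. Note that $B^f_t=\OO\otimes_{\OO^t}\OO(1)$ is in general not an object of $\SB$. We write $M^f_w$, or $M_w$, for the complex of the braid $b^f_w$.

The identity of $B_s$ is a morphism of complexes $F_s\to F_s^{-1}$. Cancelling the two copies of $B_s$ in its cone, we get a distinguished triangle
\begin{equation}\label{crossing}
F_s\longrightarrow F_s^{-1}\longrightarrow L_s\longrightarrow,
\qquad L_s=[\OO(-1)\to\OO(1)]\ \text{ in degrees $-1$ and $0$}.
\end{equation}

\begin{lemma}\label{vanishing}
If $\Hom^\bullet(M^f_w,\OO[i])\neq0$ for some $i$, then $w=1$ or $\rho(w^{-1}f)>\rho(f)$. In particular these groups vanish for $w\in W_f\setminus\{1\}$.
\end{lemma}

\begin{proof}
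If $\sgn(x\alpha_s)=e$ then $F_xF_s^e\cong F_{xs}$. Otherwise $F_xF_s^{-e}\cong F_{xs}$, and (\ref{crossing}) shows that $F_xF_s^e\in\langle F_{xs},F_x\rangle$. By induction on the length of a word for $w$, the object $M^f_w$ lies in the subcategory generated by the $F_x$, with $x$ the end of a folding. By (S3), the hypothesis implies that some folding ends at $1$. We conclude by Lemma~\ref{folding}.
\end{proof}

For each $\alpha\in\Pi_f$ we choose $y\in W$ and $s\in S$ with $\alpha=y\alpha_s$, and for $t=s_\alpha$ we put
$$
A_t=M_y\,B_s\,M_y^{-1}.
$$
This object is its own dual. By Proposition~\ref{braids}(1) we have $M_yF_sM_y^{-1}\cong M_t$. So conjugating the two complexes of (S2) gives distinguished triangles
\begin{equation}\label{two}
M_t\longrightarrow A_t\longrightarrow\OO(1)\longrightarrow,\qquad\qquad
\OO(-1)\longrightarrow A_t\longrightarrow M_t^{-1}\longrightarrow.
\end{equation}

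\begin{lemma}\label{rank}
Let $A=A_{t_1}\cdots A_{t_k}$ with $t_j\in S_f$. Then $\Hom^\bullet(A,\OO[i])=0$ for $i\neq0$, and $\Hom^\bullet(A,\OO)$ is a free $\OO$-module of graded rank $\tau_f(C^f_{t_1}\cdots C^f_{t_k})$.
\end{lemma}

\begin{proof}
Let $u\in W_f$ and $t\in S_f$. We multiply (\ref{two}) by $M_u$ and use Proposition~\ref{braids}(2). This gives the triangles
$$
\begin{aligned}
M_{tu}&\longrightarrow A_tM_u\longrightarrow M_u(1)\longrightarrow&&\text{if }l_f(tu)>l_f(u),\\
M_u(-1)&\longrightarrow A_tM_u\longrightarrow M_{tu}\longrightarrow&&\text{if }l_f(tu)<l_f(u).
\end{aligned}
$$
They match the formulas $C^f_tH^f_u=H^f_{tu}+v^{\pm1}H^f_u$. Hence $A$ is an iterated extension of objects $M_u(j)$, $u\in W_f$, \emph{with no cohomological shift}. The number of occurrences of $M_u(j)$ is the coefficient of $v^jH^f_u$ in $C^f_{t_1}\cdots C^f_{t_k}$.

Apply $\Hom^\bullet(-,\OO[i])$. By Lemma~\ref{vanishing} only the factors $M_1(j)=\OO(j)$ contribute. Each contributes only for $i=0$, and gives a free module with one generator of degree $j$. The long exact sequences therefore break into short ones, and the lemma follows.
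\end{proof}

Let $\A$ be the full subcategory of $\D$ generated by the $A_t$ under tensor products, direct sums, the shifts $(k)$ and direct summands. By (S2), each object $A$ of $\A$ is homotopy equivalent, as a complex of right $\OO$-modules, to a free module placed in degree $0$. Let $\Gamma(A)$ be its cohomology in degree $0$, which is a graded bimodule. By the K\"unneth formula $\Gamma$ is a monoidal functor on $\A$. We have
$$
\Gamma(A_t)\cong\OO_yB_s\OO_{y^{-1}}\cong\OO\otimes_{\OO^t}\OO(1)=B^f_t,
$$
so $\Gamma$ takes its values in $\SB_f$.

\begin{proposition}\label{heart}
For $A,A'\in\A$ and $i\neq0$ we have $\Hom(A,A'[i])=0$. The functor $\Gamma:\A\to\SB_f$ is a monoidal equivalence.
\end{proposition}

\begin{proof}
We may assume that $A$ and $A'$ are shifts of products of objects $A_t$. The dual of $A'$ is again of this form, and $\Gamma$, being monoidal, is compatible with the adjunction isomorphisms. So for the vanishing and for full faithfulness we may take $A'=\OO$ and $A=A_{t_1}\cdots A_{t_k}$, provided that we work with $\Hom^\bullet$. The vanishing is then Lemma~\ref{rank}. It remains to see that
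\begin{equation}\label{compare}
\Gamma:\Hom^\bullet_{\D}(A,\OO)\longrightarrow\Hom^\bullet(B^f_{t_1}\cdots B^f_{t_k},\OO)
\end{equation}
is bijective.

Let $Q$ be the fraction field of $\OO$. For $B\in\SB$, the $\OO\otimes Q$-module $B\otimes_\OO Q$ is a direct sum of simple modules $\OO_w\otimes_\OO Q$, since this holds for $B_s$. Thus $A\otimes_\OO Q$ is a complex of semisimple modules, and it is homotopy equivalent to $\Gamma(A)\otimes_\OO Q$. Localization commutes with $\Hom$ between finitely generated modules and with cohomology. Hence (\ref{compare}) becomes an isomorphism after tensoring with $Q$.

The source of (\ref{compare}) is free by Lemma~\ref{rank}, so (\ref{compare}) is injective. By the same lemma and by (S1) for $W_f$, the source and the target have the same finite dimension in each degree. So (\ref{compare}) is bijective.

Finally, idempotents split in $\D$, because $\SB$ is a Krull-Schmidt category. As $\Gamma$ is fully faithful and reaches all products of the $B^f_t$, it is essentially surjective.
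\end{proof}

We can now state the main result.

\begin{theorem}\label{main}
For every $f\in\h$ there is a fully faithful monoidal triangulated functor
$$
\RR_f:\D_f\longrightarrow\D,
$$
commuting with $(1)$, such that $\RR_f(B^f_t)\cong A_t$ for $t\in S_f$ and $\RR_f(F^f_u)\cong M_u$ for $u\in W_f$. It induces $R_f$ on Grothendieck rings.

For $x\in X_f$ let $\D^{x}=\RR_f(\D_f)\,M_x$, a subcategory equivalent to $\D_f$. The $\D^x$ generate $\D$ as a triangulated category, and
$$
\Hom(\D^x,\D^y)=0\quad\text{unless}\quad x=y\ \text{ or }\ \rho(x^{-1}f)>\rho(y^{-1}f).
$$
\end{theorem}

\begin{proof}
Let $\C$ be the dg category of those bounded complexes over $\SB$ that belong to $\A$. It is stable under tensor products. Let $\C'$ be the dg subcategory with the same objects, in which we keep the morphisms of negative degree and the closed morphisms of degree $0$. It is a monoidal dg subcategory. By Proposition~\ref{heart}, the two monoidal dg functors
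$$
\C\longleftarrow\C'\longrightarrow H^0(\C)=\A
$$
are quasi-equivalences. They extend to monoidal quasi-equivalences between the categories of one-sided twisted complexes \cite{BK}. The homotopy category of twisted complexes over $\A$ is $K^b(\A)$, and the one over $\C$ embeds in $\D$ by totalization. We thus obtain a fully faithful monoidal triangulated functor $K^b(\A)\to\D$ extending the inclusion of $\A$. We define $\RR_f$ as its composite with the equivalence $\D_f\to K^b(\A)$ given by a quasi-inverse of $\Gamma$.

The space $\Hom(A_t,\OO(1))\cong\Hom(B^f_t,\OO(1))$ has dimension one, and the morphism $A_t\to\OO(1)$ in (\ref{two}) is not zero. Hence $\RR_f(F^f_t)\cong M_t$. Then $\RR_f(F^f_u)\cong M_u$ by Proposition~\ref{braids}(2), and $\RR_f$ induces $R_f$.

Since $M_x$ is invertible, $\D^x$ is equivalent to $\D_f$. Computed from a reduced word, the complex $M_w$ contains $B_w$ once, and all its other summands are shifts of $B_y$ with $y<w$. By induction on the length, the $M_w$ generate $\D$. Likewise the $F^f_u$ generate $\D_f$. Therefore $\D^x=\langle M_{ux}\mid u\in W_f\rangle$, and the $\D^x$ generate $\D$.

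Every object $Y$ of $\D_f$ has a dual $Y^\vee$, and
$$
\Hom(\RR_f(X)M_x,\RR_f(Y)M_y)\cong\Hom(\RR_f(Y^\vee X)M_x,M_y).
$$
So if $\Hom(\D^x,\D^y)\neq0$, there are $w\in W_fx$ and $i$ such that $\Hom^\bullet(M_y^{-1}M_w,\OO[i])\neq0$. By Proposition~\ref{braids}(4) we have $M_y^{-1}M_w\cong M^{p}_{y^{-1}w}$ with $p=y^{-1}f$. Lemma~\ref{vanishing}, applied to $p$, shows that $w=y$ or $\rho(w^{-1}f)>\rho(y^{-1}f)$. In the first case $x=y$. In the second we use $w^{-1}f=x^{-1}f$.
\end{proof}

\section{Kazhdan-Lusztig bases along the tower}

We now need the theorem of Elias and Williamson.

\begin{itemize}
\item[(S4)] \cite[Theorems 1.1 and 6.9]{EW} We have $[B_w]=C_w$. The complex $F_w$ is isomorphic in $\D$ to a complex that is zero in negative degrees, is $B_w$ in degree $0$, and is a sum of bimodules $B_y(i)$, $y<w$, in each degree $i>0$.
\end{itemize}

We use (S4) for both $W$ and $W_f$. The paper \cite{EW} is written for the particular representation constructed in \cite{So}. That representation enters the proofs only through reflection faithfulness and the equivalence of $(w\rho)(\alpha_s^\vee)>0$ with $sw>w$, see \cite[\S3.1]{EW}. Both hold under (H1)--(H3), so the proofs apply without change. The previous sections do not depend on (S4).

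Every object $X$ of $\D$ has a minimal complex, which is a direct summand of any complex representing $X$. We say that $B_y(k)[-i]$ is a \emph{term} of $X$ if $B_y(k)$ is a summand of this minimal complex in degree $i$. We call $y$ the \emph{index} of the term and $i-k$ its \emph{perverse degree}. In a distinguished triangle $X\to Y\to Z\to$, each term of $Y$ is a term of $X$ or of $Z$. Each object is an iterated extension of its terms.

Let $\D^{\le0}$ (resp. $\D^{\ge0}$) consist of the objects whose terms all have perverse degree $\le0$ (resp. $\ge0$). By (S4) this is a bounded t-structure, see \cite[\S6]{EW} and \cite[\S5]{AR}. The objects of its heart are called \emph{perverse}. They have finite length, and the simple ones are the $B_y(k)[-k]$. The terms of $X$ of perverse degree $j$ are, up to the shift $[j]$, the composition factors of its $j$-th perverse cohomology. The dual of $B_y(k)[-i]$ is $B_{y^{-1}}(-k)[i]$, so duality exchanges $\D^{\le0}$ and $\D^{\ge0}$.

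\begin{proposition}\label{linear}
The object $M^f_w$ is perverse for all $f\in\h$ and $w\in W$.
\end{proposition}

\begin{proof}
We use induction on $k=l(w)$, for all $f$ at once. Fix a reduced word $(s_1,\dots,s_k)$ of $w$. Its roots $\beta_j$ are positive and pairwise non-proportional. We replace $f$ by a general point close to $f+\eta\rho^\vee$, with $\eta>0$ small. This does not change $M^f_w$, and the numbers $\lambda_j=-\beta_j(f)/\beta_j(\rho^\vee)$ become distinct and nonzero.

Let $\lambda$ decrease from $+\infty$ to $-\infty$, and consider the complex of $w$ attached to the point $f+\lambda\rho^\vee$. When $\lambda$ passes $\lambda_j$, its $j$-th exponent changes from $1$ to $-1$. We get a sequence $N_0,\dots,N_k$ which contains $M^f_w$. The object $N_0=F_w$ is perverse by (S4). So is $N_k=F_{s_1}^{-1}\cdots F_{s_k}^{-1}$, which is the dual of $F_{w^{-1}}$.

Suppose that the step from $N_i$ to $N_{i+1}$ takes place at $\lambda_j$, and put $p=f+\lambda_j\rho^\vee$. Write $N_i=XF_{s_j}Y$ and $N_{i+1}=XF_{s_j}^{-1}Y$. By (\ref{crossing}) we have a triangle
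\begin{equation}\label{wall}
N_i\longrightarrow N_{i+1}\longrightarrow XL_{s_j}Y\longrightarrow.
\end{equation}
The word obtained by deleting $s_j$ represents an element $w'$ of length less than $k$. Its roots are the $\beta_r$ for $r<j$ and the $s_{\beta_j}\beta_r$ for $r>j$. Since $s_{\beta_j}$ fixes $p$, their values at $p$ are the nonzero numbers $\beta_r(p)$, whose signs are the exponents occurring in $X$ and $Y$. By Lemma~\ref{word} we get $XY\cong M^p_{w'}$, which is perverse by induction.

Now $XL_{s_j}Y$ is an extension of $XY(1)$ and $XY(-1)[1]$, so its terms have perverse degree $-1$ or $0$. By (\ref{wall}), $N_i\in\D^{\le0}$ implies $N_{i+1}\in\D^{\le0}$. By the rotated triangle, $N_{i+1}\in\D^{\ge0}$ implies $N_i\in\D^{\ge0}$. Starting from $N_0$ for the first implication and from $N_k$ for the second, we see that every $N_i$ is perverse.
\end{proof}

\begin{theorem}\label{exact}
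The functor $\RR_f$ is exact for the perverse t-structures. Let $m_{y,u}\in\mathbb N[\xi,\xi^{-1}]$ be the polynomial whose coefficient of $\xi^k$ is the multiplicity of $B_y(k)[-k]$ in the perverse object $\RR_f(B^f_u)$. Then, for all $u\in W_f$,
$$
R_f(C^f_u)=\sum_{y\in W}m_{y,u}(-v)\,C_y.
$$
\end{theorem}

\begin{proof}
We show that $\RR_f(B^f_u)\in\D^{\le0}$ by induction on $l_f(u)$. By (S4) for $W_f$ there is a triangle $F^f_u\to B^f_u\to N[1]\to$, where $N$ is an iterated extension of objects $B^f_z(i)[-i]$ with $l_f(z)<l_f(u)$. The object $\RR_f(N)$ is in $\D^{\le0}$ by induction, hence so is $\RR_f(N)[1]$. The object $\RR_f(F^f_u)\cong M_u$ is in $\D^{\le0}$ by Proposition~\ref{linear}. This proves the claim.

Since $\RR_f$ is monoidal, $\RR_f(B^f_u)$ is the dual of $\RR_f(B^f_{u^{-1}})$, so it is in $\D^{\ge0}$ too. Every object of $\D_f$ is an iterated extension of its terms, hence $\RR_f$ is t-exact. The formula follows because $B_y(k)[-k]$ has class $(-v)^kC_y$.
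\end{proof}

\begin{example}
In Example~\ref{contraction} we have
$$
R_f(C^f_{sts})=(C_s-v)\,C_t\,(C_s-v^{-1})=C_{sts}+C_s+C_t-v^{-1}C_{st}-v\,C_{ts}.
$$
In type $\tilde A$, the elements $st$ and $ts$ are the images of $a_n$ under the two injections $I$ and $J$ of \cite[\S4]{AH15}.
\end{example}

\section{The tower of cell quotients}

For $z\in W$, Lusztig's $\af(z)$ is the supremum of the degrees in $v$ of the coefficients of $C_z$ in the products $C_xC_y$. These coefficients are invariant under $v\mapsto v^{-1}$. By (S4), $\af(z)$ is therefore the supremum of the $|n|$ such that $B_z(n)$ is a summand of some $B_xB_y$.

Let $\Delta(z)$ be the least exponent of $v$ in $h_{1,z}$. By Soergel's formula for morphisms \cite{So} and (S4), it is the least $n$ such that $\Hom(B_z,\OO(n))\neq0$. The elements $d$ with $\af(d)=\Delta(d)$ are the \emph{distinguished involutions}. We write $\af_f$ and $\Delta_f$ for the functions of $W_f$.

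We need four of Lusztig's properties:
\begin{itemize}
\item[(P1)] $\af(z)\le\Delta(z)$;
\item[(P4)] if $C_{z'}$ occurs in an element of $\Hk C_z\Hk$, then $\af(z')\ge\af(z)$;
\item[(P12)] $\af$ can be computed in any standard parabolic subgroup containing the element;
\item[(P13)] every left cell contains a distinguished involution.
\end{itemize}
They are deduced in \cite[Chapter 15]{Lu} from positivity, which is proved in \cite{EW}, and from the boundedness of $\af$. Boundedness is classical for finite and affine groups, and is proved for all Coxeter groups of finite rank by Chen and Hu \cite{CH}.

\begin{theorem}\label{afunction}
For every $u\in W_f$ we have
$$
\af_f(u)=\min\{\af(y)\mid m_{y,u}\neq0\}.
$$
If $u$ is a distinguished involution of $W_f$, the minimum is attained at a distinguished involution of $W$.
\end{theorem}

\begin{proof}
Put $n=\af_f(u)$, and $E_z=\RR_f(B^f_z)$ for $z\in W_f$. Choose $x,x'\in W_f$ such that $B^f_u(n)$ is a summand of $B^f_xB^f_{x'}$. Then $E_u(n)$ is a summand of $E_xE_{x'}$. By Theorem~\ref{exact}, all the terms of $E_u(n)$ have perverse degree $-n$.

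The same theorem shows that the tensor product of the minimal complexes of $E_x$ and $E_{x'}$ is, in degree $i$, a sum of bimodules $B_wB_{w'}(i)$. Hence a term of $E_xE_{x'}$ with index $y$ and perverse degree $-n$ comes from a summand $B_y(n)$ of some $B_wB_{w'}$. This proves that
\begin{equation}\label{lower}
m_{y,u}\neq0\ \Longrightarrow\ \af(y)\ge\af_f(u).
\end{equation}

Let $d$ be a distinguished involution of $W_f$ in the left cell of $u$. Then $\Delta_f(d)=\af_f(d)=n$, so $\Hom(B^f_d,\OO(n))\neq0$. Since $\RR_f$ is faithful, $\Hom(E_d,\OO(n))\neq0$. The degree $0$ part of the minimal complex of $E_d$ is a sum of unshifted bimodules $B_y$, because $E_d$ is perverse. So there is $y$ with $m_{y,d}\neq0$ and $\Hom(B_y,\OO(n))\neq0$. By (\ref{lower}) and (P1),
$$
n\le\af(y)\le\Delta(y)\le n.
$$
Thus $y$ is a distinguished involution with $\af(y)=n$. This proves the theorem for $d$.

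Finally, suppose that all the indices of the terms of $E_u$ have $\af$-value greater than $n$. As $d$ is in the left cell of $u$, the bimodule $B^f_d$ is a summand of $BB^f_u$ for some $B\in\SB_f$. So $E_d$ is a summand of $\RR_f(B)E_u$. By (P4), all the indices of the terms of $E_d$ then have $\af$-value greater than $n$, a contradiction.
\end{proof}

\begin{definition}
A subset $I$ of $W$ is a {\rm cell ideal} if the $C_y$, $y\in I$, span a two-sided ideal $\Hk(I)$ of $\Hk$. We then put
$$
I_f=\{u\in W_f\mid m_{y,u}=0\text{ for all }y\notin I\}.
$$
\end{definition}

The objects of $\D$ whose terms all have their index in $I$ form a thick two-sided tensor ideal $\D(I)$. The Verdier quotient $\D/\D(I)$ is monoidal, with Grothendieck ring $\Hk/\Hk(I)$. We write $\mathcal P_I$ for the Serre quotient of the category of perverse objects by those lying in $\D(I)$.

\begin{theorem}\label{quotients}
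Let $I$ be a cell ideal of $W$. Then $I_f$ is a cell ideal of $W_f$, and $\RR_f$ induces:
\begin{enumerate}
\item a monoidal functor $\D_f/\D_f(I_f)\to\D/\D(I)$ which sends no nonzero object to zero;
\item an exact and faithful functor $\mathcal P_{I_f}\to\mathcal P_I$;
\item a morphism of algebras $\Hk_f/\Hk_f(I_f)\to\Hk/\Hk(I)$ which kills no $C^f_u$ with $u\notin I_f$.
\end{enumerate}
If $I=\{y\in W\mid\af(y)>n\}$, then $I_f=\{u\in W_f\mid\af_f(u)>n\}$.
\end{theorem}

\begin{proof}
Let $X\in\D_f$. By Theorem~\ref{exact}, $\RR_f$ commutes with perverse cohomology and is exact on perverse objects. Hence the indices of the terms of $\RR_f(X)$ are exactly the $y$ such that $m_{y,u}\neq0$ for the index $u$ of some term of $X$. So $\RR_f(X)\in\D(I)$ if and only if all the terms of $X$ have their index in $I_f$.

The inverse image of $\D(I)$ under a monoidal functor is a tensor ideal stable under summands, so $I_f$ is a cell ideal by (S4). Assertion (1) follows. The functor in (2) is exact and kills no nonzero object, hence it is faithful. Assertion (3) follows from the formula of Theorem~\ref{exact}. The last assertion is Theorem~\ref{afunction}.
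\end{proof}

\begin{remark}\label{kernel}
For the tower of type $\tilde A$ and the Temperley-Lieb quotient, the morphism in (3) is injective \cite[Theorem 5.4]{AH15}. This cannot hold for all $f$. Take $W$ of type $\tilde A_3$, with linearly independent simple roots whose values at $f$ are $0,1,0,-1$ around the cycle, and take $I=\{y\mid\af(y)>2\}$. Then $W_f$ has type $\tilde A_1\times\tilde A_1$, so $\af_f\le2$ and $I_f$ is empty.

The span of the $C^f_u$ with $l_f(u)\le L$ has rank of order $L^2$. It is mapped into the span of the $C_y$ with $l(y)\le cL$, for a constant $c$. The elements outside $I$ are fully commutative by (P4), since $\af(sts)=3$ when $m_{st}=3$. There are only $O(L)$ fully commutative elements of length at most $cL$, by \cite{HJ} or by the normal form of \cite{AH15}. So the morphism in (3) has a kernel, although the functor in (2) is faithful.
\end{remark}

\renewcommand{\refname}{REFERENCES}
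\begin{thebibliography}{99}

\bibitem{AR} P. Achar and S. Riche. Koszul duality and semisimplicity of Frobenius. Ann. Inst. Fourier 63 (2013), 1511--1612.

\bibitem{AH15} S. Al Harbat. Tower of fully commutative elements of type $\tilde A$ and applications. arXiv:1507.01521.

\bibitem{AH18} S. Al Harbat. On fully commutative elements of type $\tilde B$ and $\tilde D$. arXiv:1803.04945.

\bibitem{AH25} S. Al Harbat. Canonical reduced expression in affine Coxeter groups of type $\tilde A_n$, $\tilde B_n$, $\tilde D_n$. arXiv:2511.01702.

\bibitem{BK} A. Bondal and M. Kapranov. Enhanced triangulated categories. Math. USSR Sbornik 70 (1991), 93--107.

\bibitem{CH} X. Chen and H. Hu. The boundedness of Lusztig's $a$-function. Preprint, 2025.

\bibitem{De85} V. Deodhar. On some geometric aspects of Bruhat orderings. I. Invent. Math. 79 (1985), 499--511.

\bibitem{De89} V. Deodhar. A note on subgroups generated by reflections in Coxeter groups. Arch. Math. 53 (1989), 543--546.

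\bibitem{DG} F. Digne and T. Gobet. Dual braid monoids, Mikado braids and positivity in Hecke algebras. Math. Z. 285 (2017), 215--238.

\bibitem{Dy} M. Dyer. Reflection subgroups of Coxeter systems. J. Algebra 135 (1990), 57--73.

\bibitem{El} B. Elias. Gaitsgory's central sheaves via the diagrammatic Hecke category. Preprint, 2018.

\bibitem{EW} B. Elias and G. Williamson. The Hodge theory of Soergel bimodules. Ann. of Math. 180 (2014), 1089--1136.

\bibitem{Go} T. Gobet. Twisted filtrations of Soergel bimodules and linear Rouquier complexes. J. Algebra 484 (2017), 275--309.

\bibitem{HJ} C. Hanusa and B. Jones. The enumeration of fully commutative affine permutations. European J. Combin. 31 (2010), 1342--1359.

\bibitem{Li} Y. Li. Hecke algebras and edge contractions. arXiv:2402.11407.

\bibitem{LW} N. Libedinsky and G. Williamson. Standard objects in 2-braid groups. Proc. London Math. Soc. 109 (2014), 1264--1280.

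\bibitem{Lu} G. Lusztig. Hecke algebras with unequal parameters. CRM Monograph Series 18, Amer. Math. Soc., 2003; revised version arXiv:math/0208154v2.

\bibitem{MMV1} M. Mackaay, V. Miemietz and P. Vaz. Evaluation birepresentations of affine type $A$ Soergel bimodules. Adv. Math. 436 (2024).

\bibitem{MMV2} M. Mackaay, V. Miemietz and P. Vaz. Induction for extended affine type $A$ Soergel bimodules: first steps. Preprint, 2025.

\bibitem{Ram} A. Ram. Alcove walks, Hecke algebras, spherical functions, crystals and column strict tableaux. Pure Appl. Math. Q. 2 (2006), 963--1013.

\bibitem{Ro} R. Rouquier. Categorification of $\mathfrak{sl}_2$ and braid groups. Contemp. Math. 406 (2006), 137--167.

\bibitem{So} W. Soergel. Kazhdan-Lusztig-Polynome und unzerlegbare Bimoduln \"uber Polynomringen. J. Inst. Math. Jussieu 6 (2007), 501--525.

\end{thebibliography}

\end{document}
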